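\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\re{\mathbb{R}}
\def\huzu{H^{1}_{0}(0,L)}
\def\ou{\overline{u}}
\def\oc{\overline{c}}

\begin{document}

\title[Short proofs for a one-dimensional singular elliptic equation]{Short proofs of the alternative and of multiplicity\\ for a one-dimensional elliptic equation\\ with a singular first order divergence term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the problem
\[
-(a(x)u')'=-(\phi(u))'-g'\ \text{ in }(0,L),\qquad u(0)=u(L)=0,
\]
where $a$ is bounded and coercive, $g\in L^2(0,L)$, and $\phi(0)=+\infty$. Giachetti, Mart\'inez-Aparicio, Murat and Petitta proved that every limit of solutions of regularized problems is either zero or a weak solution. Under additional assumptions they also proved that the weak solutions, if there are any, form an ordered family indexed by a half-line.

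We give short, self-contained proofs of both theorems. The first follows from Mazur's lemma, without any estimate of the singular term. The second is obtained by using the given solution as a barrier, without any existence theory for the singular Cauchy problem. The same argument shows that one weak solution gives rise to infinitely many even when the additional assumptions are dropped.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent{\bf Setting of the problem}

This paper is concerned with the boundary value problem
\begin{equation}\label{pb}
\begin{cases}
-(a(x)u')'=-(\phi(u))'-g' & \text{in }(0,L),\\
u(0)=u(L)=0,
\end{cases}
\end{equation}
in which $0<\alpha\le a\le\beta$, $g\in L^2(0,L)$, and $\phi$ is continuous and finite except at the origin, where it tends to $+\infty$. The example to keep in mind is $\phi(s)=|s|^{-\gamma}$ with $\gamma>0$.

\medskip
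\noindent{\bf Definition of a weak solution}

Following \cite{GMMP}, one asks that $u\in\huzu$, that $\phi(u)\in L^2(0,L)$, and that the equation hold in the sense of distributions. After one integration the equation reads
\[
au'=\phi(u)+g+c
\]
for some real number $c$, which we call the \emph{constant} of $u$.

\medskip
\noindent{\bf Earlier work and some references}

Equations of this type with a finite continuous $\phi$ were studied, in any dimension, in \cite{BGDM}. The singular problem \eqref{pb} was introduced by Giachetti, Mart\'inez-Aparicio, Murat and Petitta in \cite{GMMP}. Two theorems are presented there as main results: an alternative for the limits of approximate solutions \cite[Theorem 3.4]{GMMP}, and a multiplicity theorem \cite[Theorem 6.1]{GMMP}. The sequel \cite{GMMP2} recalls them and goes on to study non-existence, existence and non-isolation of solutions in $W^{1,m}_0(0,L)$. We know of no proofs of the two theorems other than the original ones. Our purpose is to prove both in a simpler way. No result of \cite{GMMP} or \cite{GMMP2} is used.

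\medskip
\noindent{\bf The alternative}

Let $u_n$ solve regularized problems, with constants $c_n$, and let $u_n\rightharpoonup u$. The alternative (Theorem~\ref{alt} below) says that $u$ is either zero or a weak solution of \eqref{pb}.

The proof in \cite{GMMP} first shows that the approximations $\phi_n$ converge locally uniformly away from the origin. It then bounds $\phi_n(u_n)$ near a point where $u\ne0$, deduces a bound on $c_n$ and a global $L^2$ bound on $\phi_n(u_n)$, and concludes by Vitali's theorem.

None of these bounds is needed. The sum $\phi_n(u_n)+c_n$ converges weakly, because of the equation, and $\phi_n(u_n)$ converges pointwise. Suitable convex combinations turn the weak convergence into pointwise convergence, and a convex combination of constants is a constant. Hence
\[
au'-g-\phi(u)\quad\text{is a constant in }[-\infty,+\infty).
\]
The value $-\infty$ corresponds to $u\equiv0$, and a finite value to a weak solution.

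\medskip
\noindent{\bf The multiplicity theorem}

Suppose that $\phi$ is non-increasing for $s>0$, that $g$ is bounded from below away from $x=L$, and that \eqref{pb} has a weak solution $\ou$. The second theorem (Theorem~\ref{mult} below) describes all the weak solutions as an increasing curve $U(c)$, $c\in(-\infty,c^*]$.

In \cite{GMMP} it is derived from a study of the singular Cauchy problem $av'=\phi(v)+h$, $v(0)=0$. That study comprises a chain rule for the primitive of $\phi$, an a priori estimate involving the integral of $\phi$ near the origin, a stability result, and an existence proof by three successive approximations (see \cite[Subsection 5.1]{GMMP}).

We replace all of this by Proposition~\ref{lower}, which uses a single approximation. We truncate $\phi$ at height $n$, give it the value $n$ on the whole negative half-line, and construct a solution $v_n$ of the Cauchy problem below $\ou$. Then $v_n(L)\le\ou(L)=0$, and the contribution of the nonlinear term and of the constant to the energy is exactly $(n+c)v_n(L)\le0$. It can be discarded, so the primitive of the singular function $\phi$ never appears.

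\medskip
\noindent{\bf Concluding remarks and comments}

The devices we use are classical. Mazur's lemma is a standard way to compare weak and pointwise limits, for example for differential inclusions \cite[Chapter 1]{AC}. Freezing the nonlinearity above a barrier comes from the method of lower and upper solutions \cite{DH}. Monotone regularizations of a singular drift are used, for equations with H\"older noise, in \cite{DMY}. For monotone $\phi$ one could also treat the Cauchy problem as a gradient flow and appeal to \cite[Th\'eor\`eme 3.6]{B1}, which we do not do. The energy estimate for the regularized problems and Steps 1 and 2 of the proof of Theorem~\ref{mult} are short forms of arguments of \cite{GMMP}. What we add is Lemma~\ref{limit} as a substitute for the estimates of the singular term, and the sign observation just described.

Since Proposition~\ref{lower} does not use the monotonicity of $\phi$, it also gives a result which is not in \cite{GMMP}: with no additional assumption, problem \eqref{pb} has either no weak solution or infinitely many. This is shown in Section~\ref{sec6}, which is not needed for the two main theorems.

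\medskip
\noindent{\bf Notation}

We write $\|\cdot\|$ for the norm of $L^2(0,L)$ and $s^+=\max\{s,0\}$. Functions of $H^1(0,L)$ are identified with their continuous representatives. The embedding of $H^1(0,L)$ in $C^0([0,L])$ is compact, so that weak convergence in $H^1(0,L)$ implies uniform convergence. If $v(0)=0$, then $\max|v|\le\sqrt L\,\|v'\|$.

\section{Assumptions, definitions and tools}

\subsection{Assumptions}

Throughout the paper $L>0$, and the data satisfy
\begin{equation}\label{hag}
a\in L^\infty(0,L),\qquad 0<\alpha\le a\le\beta\ \text{ a.e.},\qquad g\in L^2(0,L),
\end{equation}
\begin{equation}\label{hphi}
\phi:\re\to\re\cup\{+\infty\}\ \text{ is continuous},\qquad \phi(s)=+\infty\iff s=0 .
\end{equation}

\subsection{Weak solutions and approximations}

\begin{defin}
A \emph{weak solution} of \eqref{pb} is a function $u\in\huzu$ with $\phi(u)\in L^2(0,L)$ which satisfies the first line of \eqref{pb} in $\mathcal D'(0,L)$. \qed
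\end{defin}

A distribution on an interval with zero derivative is constant. Hence $u\in\huzu$ is a weak solution if and only if, for some $c\in\re$,
\begin{equation}\label{ode}
au'=\phi(u)+g+c\quad\text{a.e. in }(0,L).
\end{equation}
Note that \eqref{ode} itself forces $\phi(u)\in L^2(0,L)$, and that $c$ is determined by $u$. The function $0$ is not a weak solution. The same definition and the same equivalence apply when $\phi$ is replaced by a real-valued continuous function.

As in \cite{GMMP}, we approximate the data by sequences such that
\begin{equation}\label{happ}
a_n\in L^\infty(0,L),\quad \alpha\le a_n\le\beta,\quad a_n\to a\ \text{ a.e.},\qquad g_n\rightharpoonup g\ \text{ in }L^2(0,L),
\end{equation}
\begin{equation}\label{hphin}
\phi_n\in C^0(\re),\qquad \phi_n(s_n)\to\phi(s)\ \text{ in }\re\cup\{+\infty\}\ \text{ whenever }s_n\to s\text{ in }\re .
\end{equation}

\subsection{Classical tools}

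We use two textbook theorems.

\smallskip
\noindent{\bf Mazur's lemma} (\cite[Corollary 3.8]{B2}, applied to each tail of the sequence). If $f_n\rightharpoonup f$ in $L^2(0,L)$, there are finite convex combinations $\sum_{k\ge n}\theta_{nk}f_k$ which converge strongly to $f$ as $n\to\infty$.

\smallskip
\noindent{\bf Schaefer's theorem} (\cite[Theorem 11.3]{GT}). Let $W$ be a continuous map of a Banach space into itself which sends bounded sets to relatively compact sets. If the solutions of $w=tW(w)$, $0\le t\le1$, form a bounded set, then $W$ has a fixed point.

\smallskip
We also use two consequences of the ordinary chain rule. Let $v\in H^1(0,L)$ with $v(0)=0$. First, if $\psi\in C^0(\re)$ and $h\in L^2(0,L)$, then
\begin{equation}\label{energy}
av'=\psi(v)+h\ \text{ a.e.}\quad\text{and}\quad\int_0^{v(L)}\psi(s)\,ds\le0\qquad\Longrightarrow\qquad\alpha\|v'\|\le\|h\|.
\end{equation}
Indeed, multiplication by $v'$ gives $\int_0^L a|v'|^2\,dx=\int_0^{v(L)}\psi\,ds+\int_0^L hv'\,dx$. Second,
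\begin{equation}\label{sign}
v'\le0\ \text{ a.e. on }\{v>0\}\qquad\Longrightarrow\qquad v\le0,
\end{equation}
because $v^+$ is then non-increasing and vanishes at $0$.

\section{Passage to the limit and the alternative}

\subsection{Passage to the limit}

Every limit of equations in this paper is taken by means of the following lemma.

\begin{lemma}\label{limit}
Assume \eqref{hag} and \eqref{happ}. Let $v_n\rightharpoonup v$ in $H^1(0,L)$, and suppose that, a.e. in $(0,L)$,
\[
a_nv_n'=F_n+g_n+c_n\qquad\text{and}\qquad F_n\to F,
\]
where the $c_n$ are real numbers and $F$ takes its values in $\re\cup\{+\infty\}$. Then $c_n$ has a limit $c\in[-\infty,+\infty)$, and
\begin{equation}\label{const}
av'-g-F=c\quad\text{a.e. in }(0,L).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Since $a_nz\to az$ in $L^2(0,L)$ for every $z\in L^2(0,L)$, the functions $f_n=a_nv_n'-g_n$ converge weakly to $f=av'-g$. Restrict to any subsequence along which $c_n$ has a limit $c\in[-\infty,+\infty]$. With the coefficients given by Mazur's lemma, write
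\[
\sum_{k\ge n}\theta_{nk}f_k(x)-\sum_{k\ge n}\theta_{nk}F_k(x)=\sum_{k\ge n}\theta_{nk}c_k .
\]
Along a suitable sequence of indices $n$, the first sum tends a.e. to the finite value $f(x)$. The other two tend to $F(x)$ and $c$, since convex combinations of the tails of a sequence preserve its limit, finite or not. This gives \eqref{const}. The left-hand side of \eqref{const} is less than $+\infty$ and does not depend on the subsequence, so $c<+\infty$ and the whole sequence $c_n$ tends to $c$.
\end{proof}

\subsection{The alternative}

The next statement is \cite[Theorem 3.4]{GMMP}.

\begin{theorem}[{\bf Alternative}]\label{alt}
Assume \eqref{hag}, \eqref{hphi}, \eqref{happ} and \eqref{hphin}. For each $n$, problem \eqref{pb} with data $(a_n,g_n,\phi_n)$ has a weak solution $u_n$, and each such solution satisfies $\alpha\|u_n'\|\le\|g_n\|$. If a subsequence of $u_n$ converges weakly in $\huzu$ to $u$, then
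\begin{itemize}
\item either $u\equiv0$,
\item or $u$ is a weak solution of \eqref{pb} with data $(a,g,\phi)$.
\end{itemize}
\end{theorem}

\begin{proof}[\bf Proof]
\noindent{\bf Step 1: The regularized problems.} For $w\in C^0([0,L])$ set
\[
W(w)(x)=\int_0^x\frac{\phi_n(w)+g_n+\kappa(w)}{a_n}\,dy,
\]
where $\kappa(w)\in\re$ is chosen so that $W(w)(L)=0$. The fixed points of $W$ are exactly the weak solutions. The map $W$ is continuous from $C^0([0,L])$ to $\huzu$ and bounded on bounded sets, hence compact as a map into $C^0([0,L])$. If $w=tW(w)$ with $0\le t\le1$, then $w(L)=0$, and \eqref{energy}, with $a_n$, $\psi=t(\phi_n+\kappa(w))$ and $h=tg_n$, gives $\alpha\|w'\|\le\|g_n\|$. Schaefer's theorem yields existence, and the case $t=1$ is the estimate.

\smallskip
\noindent{\bf Step 2: The limit.} Let $c_n$ be the constant of $u_n$. Along the subsequence, $u_n\to u$ pointwise, so $\phi_n(u_n)\to\phi(u)$ pointwise by \eqref{hphin}. By Lemma~\ref{limit},
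\[
au'-g-\phi(u)=c\quad\text{a.e.},\qquad c=\lim c_n\in[-\infty,+\infty).
\]
If $c=-\infty$, then $\phi(u)=+\infty$ a.e., that is, $u\equiv0$. If $c$ is finite, this is \eqref{ode}.
\end{proof}

\begin{remark}
The proof also gives the complement \cite[Proposition 3.6]{GMMP}. If $u\not\equiv0$, then $c$ is finite and $\phi_n(u_n)=a_nu_n'-g_n-c_n\rightharpoonup\phi(u)$ in $L^2(0,L)$. If $u\equiv0$, then $c_n\to-\infty$ and $\phi_n(u_n)\to+\infty$ uniformly. For the last assertion, apply \eqref{hphin} to $s_n=u_n(x_n)\to0$, where $x_n$ is a minimum point of $\phi_n(u_n)$. \qed
\end{remark}

\section{Lowering the constant in the associated ODE}

In this section $\phi$ need not be monotone, and $g$ is any function of $L^2(0,L)$.

\begin{proposition}[{\bf Lowering the constant}]\label{lower}
Assume \eqref{hag} and \eqref{hphi}. Let $\ou\ge0$ be a weak solution of \eqref{pb} with constant $\oc$. For every $c\le\oc$ there is a weak solution $u$ with constant $c$ such that
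\[
0\le u\le\ou\qquad\text{and}\qquad\alpha\|u'\|\le\|g\|.
\]
\end{proposition}

\begin{proof}[\bf Proof]
\noindent{\bf Step 1: Approximation below $\ou$.} For integers $n\ge|c|$ put $\psi_n(s)=\min\{n,\phi(s^+)\}$. This function is real-valued and continuous, equals $n$ for $s\le0$, and is bounded on $(-\infty,\max\ou]$. The map
\[
w\longmapsto\int_0^x\frac{\psi_n(\min\{w,\ou\})+g+c}{a}\,dy
\]
is therefore continuous on $C^0([0,L])$, and its range is bounded in $H^1(0,L)$. By Schaefer's theorem it has a fixed point $v_n$. Almost everywhere on $\{v_n>\ou\}$,
\[
a(v_n-\ou)'=\psi_n(\ou)-\phi(\ou)+c-\oc\le0 .
\]
So $v_n\le\ou$ by \eqref{sign}, and consequently
\[
av_n'=\psi_n(v_n)+g+c,\qquad v_n(0)=0,\qquad v_n(L)\le0 .
\]

\noindent{\bf Step 2: The estimate and the limit.} Since $\psi_n=n$ on the negative half-line,
\[
\int_0^{v_n(L)}(\psi_n(s)+c)\,ds=(n+c)\,v_n(L)\le0,
\]
and \eqref{energy} gives $\alpha\|v_n'\|\le\|g\|$. A subsequence thus converges weakly in $H^1(0,L)$ to some $u$ with $u\le\ou$ and $\alpha\|u'\|\le\|g\|$. Along it $\psi_n(v_n)\to\phi(u^+)$ pointwise, and Lemma~\ref{limit} gives $au'-g-\phi(u^+)=c$ a.e. As $c$ is finite, so is $\phi(u^+)$, which means that $u>0$ a.e. By continuity $0\le u\le\ou$. Hence $u\in\huzu$, and $u$ satisfies \eqref{ode}.
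\end{proof}

\section{The multiplicity theorem}

We now assume in addition that
\begin{equation}\label{monot}
\phi\ \text{ is non-increasing on }(0,+\infty),
\end{equation}
\begin{equation}\label{gbelow}
g\ \text{ is essentially bounded from below on }(0,L-\eta)\ \text{ for every }\eta\in(0,L),
\end{equation}
and we set
\[
M=\frac{\sqrt L}{\alpha}\|g\|,\qquad m=\min_{|s|\le M}\phi(s).
\]

\begin{theorem}[{\bf Multiplicity}]\label{mult}
Assume \eqref{hag}, \eqref{hphi}, \eqref{monot} and \eqref{gbelow}, and suppose that \eqref{pb} has a weak solution. Then there are a real number
\begin{equation}\label{cstar}
c^*\le\frac{\beta}{\alpha\sqrt L}\|g\|-m
\end{equation}
and a map $U:(-\infty,c^*]\to\huzu$ with the following properties.
\begin{enumerate}
\item[(i)] $U(c)$ is a weak solution of \eqref{pb} with constant $c$, and every weak solution is of this form.
\item[(ii)] $0<U(c_1)<U(c_2)$ in $(0,L)$ whenever $c_1<c_2\le c^*$.
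\item[(iii)] $U$ is continuous for the weak topology of $\huzu$.
\item[(iv)] As $c\to-\infty$, $U(c)\to0$ weakly in $\huzu$ and uniformly on $[0,L]$.
\end{enumerate}
In particular \eqref{pb} has infinitely many weak solutions.
\end{theorem}

\begin{remark}
This contains \cite[Theorem 6.1]{GMMP}. There $\phi$ is also assumed to be integrable near $0$ and bounded at infinity, and the bound on $c^*$ is the larger number $\frac1{\sqrt L}\big(\frac\beta\alpha+1\big)\|g\|-\inf_{\re}\phi$. \qed
\end{remark}

\begin{proof}[\bf Proof of Theorem~\ref{mult}]
\noindent{\bf Step 1: Positivity.} Let $u$ be a weak solution and let $x_0\in[0,L)$ be a zero of $u$. As $x\to x_0$ we have $\phi(u(x))\to+\infty$, while $g$ is bounded from below near $x_0$. By \eqref{ode}, $u$ is strictly increasing near $x_0$. In particular $u>0$ on some interval $(0,\delta)$. If $u$ had a first zero in $(0,L)$, it would be negative just to the left of that zero, which is impossible. So $u>0$ in $(0,L)$.

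\smallskip
\noindent{\bf Step 2: Comparison.} Let $u_1,u_2$ be weak solutions with constants $c_1\le c_2$. Their difference $w=u_1-u_2$ satisfies
\[
aw'=\phi(u_1)-\phi(u_2)+c_1-c_2 .
\]
By Step 1 and \eqref{monot} the right-hand side is non-positive on $\{w>0\}$, so $w\le0$ by \eqref{sign}. In particular each constant belongs to at most one solution.

Suppose that $c_1<c_2$ and that $w(x_0)=0$ for some $x_0\in(0,L)$. The right-hand side is continuous and negative at $x_0$. Hence $w$ is strictly decreasing near $x_0$, and so positive just to the left of $x_0$, a contradiction. Thus $u_1<u_2$ in $(0,L)$.

\smallskip
\noindent{\bf Step 3: The set of constants.} Let $\mathcal C\neq\emptyset$ be the set of the constants of weak solutions, and for $c\in\mathcal C$ let $U(c)$ be the corresponding solution. Apply Proposition~\ref{lower} with $\ou=U(c)$. It shows that $(-\infty,c]\subset\mathcal C$ and, by uniqueness, that
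\begin{equation}\label{bound}
\alpha\|U(c)'\|\le\|g\|.
\end{equation}
So $|U(c)|\le M$ and $\phi(U(c))\ge m$; in particular $m$ is finite. Dividing \eqref{ode} by $a$ and integrating over $(0,L)$, we get
\[
(c+m)\int_0^L\frac{dx}{a}\le-\int_0^L\frac ga\,dx\le\frac{\sqrt L}{\alpha}\|g\|.
\]
Since $\int_0^L dx/a\ge L/\beta$, the number $c^*=\sup\mathcal C$ satisfies \eqref{cstar}.

\smallskip
\noindent{\bf Step 4: Limits of solutions.} Let $c_n\in\mathcal C$ tend to $c\in[-\infty,c^*]$. By \eqref{bound} the sequence $U(c_n)$ is bounded in $\huzu$. If $u$ is the weak limit of a subsequence, Lemma~\ref{limit} with $F_n=\phi(U(c_n))$ gives $au'-g-\phi(u)=c$ a.e. When $c$ is finite, this says that $c\in\mathcal C$ and $u=U(c)$. When $c=-\infty$, it says that $u\equiv0$. In both cases $u$ is determined by $c$, so the whole sequence converges, weakly and hence uniformly.

This proves that $c^*\in\mathcal C$, so that $\mathcal C=(-\infty,c^*]$, and it proves (iii) and (iv). Properties (i) and (ii) follow from Steps 1 and 2.
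\end{proof}

\section{Multiplicity without additional assumptions}\label{sec6}

Without \eqref{monot} and \eqref{gbelow} we no longer claim positivity, uniqueness or ordering, but the set of constants keeps the same form.

\begin{theorem}
Assume only \eqref{hag} and \eqref{hphi}, and suppose that \eqref{pb} has a weak solution. Then the set $\mathcal C$ of the constants of weak solutions is a half-line $(-\infty,c^*]$, with $c^*$ satisfying \eqref{cstar}. In particular there are infinitely many weak solutions.
\end{theorem}

\begin{proof}[\bf Proof]
Let $\ou$ be a weak solution with constant $\oc$, and let $c\le\oc$. Since $\phi(\ou)\in L^2(0,L)$, the connected components $I=(p,q)$ of $\{\ou\ne0\}$ cover $(0,L)$ up to a null set. On each of them there is $u_I\in H^1_0(I)$ such that
\[
au_I'=\phi(u_I)+g+c\ \text{ a.e. in }I,\qquad\alpha\|u_I'\|_{L^2(I)}\le\|g\|_{L^2(I)}.
\]
If $\ou>0$ in $I$, this is Proposition~\ref{lower} on the interval $I$. If $\ou<0$ in $I$, apply that proposition to $-\ou(p+q-x)$, which is a positive solution with constant $\oc$ for the data $a(p+q-x)$, $g(p+q-x)$, $\phi(-s)$, and transform back.

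Extended by zero, the functions $u_I$ are pairwise orthogonal in $\huzu$. Their sum therefore converges to a function $u_c\in\huzu$ which satisfies \eqref{ode} and $\alpha\|u_c'\|\le\|g\|$. Thus $(-\infty,\oc]\subset\mathcal C$, and every element of $\mathcal C$ is the constant of a solution obeying this estimate.

The computation in Step 3 of the previous proof, applied to $u_c$, gives \eqref{cstar} for $c^*=\sup\mathcal C$. Lemma~\ref{limit}, applied to a weakly convergent sequence $u_{c_n}$ with $c_n\to c^*$, gives $c^*\in\mathcal C$. Finally, solutions with different constants are different.
\end{proof}

\end{document}
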